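\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\eu}{{\mathrm e}}
\newcommand{\Cinf}{{\mathcal C}^\infty}
\newcommand{\Ginf}{\Gamma^\infty}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\sym}{{\mathrm S}}
\newcommand{\End}{{\mathsf{End}}}
\newcommand{\Diff}{{\mathsf{Diff}}}
\newcommand{\Op}{{\mathsf{Op}}}
\newcommand{\op}{{\mathsf{op}}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\tr}{{\mathsf{tr}}}
\newcommand{\ch}{{\mathsf{ch}}}
\newcommand{\dv}{{\mathsf{div}}_\mu}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\cl}{{\mathsf B}}
\newcommand{\starB}{\star_\kappa^B}
\newcommand{\brac}[1]{\langle #1\rangle}

\newenvironment{proof}{\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\medskip}
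\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{Example}[lemma]{Example}
\newtheorem{Remark}[lemma]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\numberwithin{equation}{section}

\title{On representations of magnetic star products over cotangent spaces
on vector bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordemann, Neumaier, Pflaum and Waldmann attach a star product $\starB$ on
$T^*Q$ to each formal series $B$ of closed two-forms on a manifold $Q$, and
represent it on a line bundle when $B$ satisfies Dirac's integrality condition.
We solve the representation problem for all vector bundles. A complex bundle $E$
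of rank $r$ carries a formal representation of $\starB$ in which functions on
$Q$ act by multiplication if and only if $\ch(E)=r\exp([B]/2\pi\lambda)$.
The same condition is necessary and sufficient for such a representation by
semiclassical pseudodifferential operators. We classify the formal
representations by formal connections and show that each is induced by an
operator representation. The bundle need not be projectively flat, and monopoles
of every rational charge can be represented. The existence proof combines the
WKB normal form of Airy's equation with the homotopy theory of classifying
spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Deformation quantization in the sense of {\sc Bayen} et al.\ \cite{BFFLS}
produces an algebra of observables without reference to wave functions. The
quantization conditions of physics appear when one asks on which wave functions
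this algebra can act. The basic test case is a charged particle moving on a
manifold $Q$ in a magnetic field.

For a formal series $B=B_0+\lambda B_1+\cdots$ of closed two-forms on $Q$ and an
ordering parameter $\kappa\in[0,1]$, {\sc Bordemann, Neumaier, Pflaum} and
{\sc Waldmann} \cite{BNPW} construct a star product $\starB$ on
$(T^*Q,\omega+\pi^*B_0)$, and every star product on this symplectic manifold is
equivalent to one of these. They represent $\starB$ by formal differential
operators on a line bundle $L$, provided that $B_0=0$, that
$[B_1/2\pi]=c_1(L)$, and that $B_k$ is exact for $k\ge2$. They classify the
representations so obtained, and for real $B$ their main result
\cite[Thm.~10.8]{BNPW} realizes them by pseudodifferential operators.

The case of rank one has since been completed. {\sc Bursztyn} and
{\sc Waldmann} \cite{BW} explained the integrality condition by Morita
equivalence. {\sc Bordemann} \cite{Bor} for the trivial line bundle, and
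{\sc Carl} \cite[Lem.~1]{Carl} for any line bundle, showed that it is necessary
and sufficient over an arbitrary Lagrangian submanifold; see also
{\sc Nest--Tsygan} \cite{NT} and, for algebraic varieties, \cite{BGKP}.
In higher rank {\sc Baranovsky} and {\sc Chen} \cite{BC} determined which vector
bundles on a Lagrangian subvariety can be quantized, and {\sc Baranovsky}
\cite{Bar} found restrictions on the Chern classes of quantizable bundles. In
\cite{BC} an observable acts in the classical limit as a scalar, namely by its
restriction to the Lagrangian. This forces the bundle to be projectively flat.
On a simply connected $Q$ such bundles admit no more magnetic fields than line
bundles do.
\vspace{2mm}

The definition of a formal representation in \cite{BNPW} does not require a
scalar classical limit. For the sections of a bundle $E\to Q$ to be wave
functions one only needs that the position observables
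$u\in\Cinf(Q)$ act by multiplication. We then speak of a representation of
\emph{Schr\"odinger type}. Our main result, Theorem~\ref{MainThm}, decides the
existence problem for these representations without any assumption on $Q$, $B$,
$\kappa$ or the rank $r$ of $E$:
\begin{quote}\it
The product $\starB$ has a formal representation of Schr\"odinger type on $E$ if
and only if it has an operator representation of Schr\"odinger type on $E$, and
this happens if and only if
\begin{equation}\tag{CC}\label{CC}
 \ch(E)=r\,\exp\Big(\frac{[B]}{2\pi\lambda}\Big).
\end{equation}
\end{quote}
For $r=1$ and $B_0=0$ this is the integrality condition of \cite{BNPW}. The
necessity of \eqref{CC} comes from Chern--Weil theory. The main point is that
there is no other obstruction, not even in small rank or from the fundamental
group. For instance, a monopole of charge $d/r$ on $S^2$ has a representation of
rank $r$. On $\C P^2$ the charge $1/2$ can be represented in rank $r$ exactly when
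$8$ divides $r$. To our knowledge no representation violating Dirac's condition
on a two-sphere was known in this setting.
\vspace{2mm}

Section~\ref{PrelimSec} fixes the definitions. In Section~\ref{FormalSec} we
classify all formal representations of Schr\"odinger type. They correspond to
connections $\nabla^E+\frac{\im}{\lambda}A$ with curvature $\frac\im\lambda B$
whose leading coefficient $A_0$ has real eigenvalues. These are a smooth formal
version of the $\lambda$-connections of Deligne and {\sc Simpson} \cite{Sim}.
The proof uses a matrix-valued analogue of the quantized fibre translations of
\cite{BNPW}. In Section~\ref{SymbSec} the same map shows that every such
representation is induced by an operator representation. Remainders are measured
there in powers of $\hbar$; see Remark~\ref{OrderRem}.

The next two sections construct the connections. In Section~\ref{AirySec} we
obtain from Airy's equation a flat formal connection on the plane which, outside
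a disc, is an ordinary flat connection with non-trivial holonomy. The WKB normal
form used there is classical \cite{KT}, and the monodromy around a turning point
is familiar from the abelianization of {\sc Gaiotto, Moore} and {\sc Neitzke}
\cite{GMN}. We use that in the smooth category the normal form can be cut off.
In Section~\ref{ExistSec} we show that this single example suffices in all
dimensions, because it kills the holonomy of all flat bundles in a suitable
classifying space. Passing to classifying spaces in this way follows the pattern
of foliation theory \cite{Thu}. The homotopy theory needed is in
Appendix~\ref{LiftApp} and rests on theorems of
{\sc Jackowski--McClure--Oliver} \cite{JMO} and {\sc Milnor} \cite{Mil}.

Section~\ref{MonoSec} contains the main theorem and its consequences. We also
show there that the theorem is sharp in three respects. It fails if the
classical limit is required to be scalar, if $^*$-representations are required,
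or if no condition is put on the position observables.

\section{Preliminaries}
\label{PrelimSec}

We fix a connected manifold $Q$ of dimension $n$ with a torsion-free connection
$\nabla^Q$ and a volume density $\mu$. The two-forms $B_k$ are closed and may be
complex, except that $B_0$ is real. Let $E\to Q$ be a complex vector bundle of
rank $r\ge1$ and $\nabla^E$ a connection on it with curvature $R^E$. We keep the
sign convention of \cite{BNPW}, so that $\ch(E)=[\tr\exp(R^E/2\pi\im)]$.
Condition \eqref{CC} is an identity of formal Laurent series with coefficients in
de Rham cohomology. Its part of degree two says that $[B_1/2\pi]=c_1(E)/r$ and
that all other $B_k$ are exact.

Points of $T^*Q$ are written $(x,p)$, and $u\in\Cinf(Q)$ is identified with
$\pi^*u$. For a vector field $X$ put $J(X)(x,p)=\brac{p,X_x}$. By $\Pol$ and
$\Pol(E)$ we denote the functions and the sections of $\pi^*\End E$ that are
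polynomial in $p$. The algebra of differential operators on $E$ of locally
finite order is $\Diff(E)$.

A \emph{formal connection} on $E$ is an expression
\begin{equation}\label{FormalConn}
 \nabla=\nabla^E+\frac{\im}{\lambda}A,\qquad
 A=\sum_{k\ge0}\lambda^kA_k\in\Omega^1(Q,\End E)[[\lambda]].
\end{equation}
The form $A_0$ does not depend on $\nabla^E$ and is called the \emph{Higgs
field}. For a section $s$, a vector $w\in T_xQ$ and $f\in\Pol[[\lambda]]$ set
\begin{equation}\label{opDef}
 T^\nabla s(x,w)=\sum_{l\ge0}\frac{\lambda^l}{l!}(\nabla^ls)_x(w,\dots,w),
 \qquad
 \op^\nabla(f)s\,(x)=f(x,-\im\partial_w)\,T^\nabla s(x,w)\big|_{w=0},
\end{equation}
where the iterated derivatives are formed with $\nabla^Q$. If
$\nabla=\nabla^E$ we write $T^E$ and $\op^E$. In that case \eqref{opDef} makes
sense for all $f\in\Ginf(\pi^*\End E)[[\lambda]]$ by Taylor expansion at $p=0$,
and $\op^E$ is injective on $\Pol(E)[[\lambda]]$. For the trivial connection on
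the trivial line bundle we write $\op$.

We use the following facts from \cite[Sects.~2--4]{BNPW}.
\begin{enumerate}[(P1)]
\item The standard star product $\star_0$ preserves $\Pol[\lambda]$, and
$\op(f\star_0g)=\op(f)\op(g)$.
\item Suppose $B=da$ on an open set, with $a_0$ real. There
$\mathcal A^{-1}(f\star_0^Bg)=\mathcal A^{-1}f\star_0\mathcal A^{-1}g$, where
\[
 \mathcal A^{-1}=\tau^a(x,-\im\partial_p),\qquad
 \tau^a(x,w)=\exp\Big(\im\sum_{l\ge0}\frac{\lambda^l}{(l+1)!}
 \big((\nabla^Q)^la\big)_x(w,\dots,w)\Big).
\]
The factor $\exp(a_0(\partial_p))$ means the fibre translation by $a_0$.
\item There is a series $N_\kappa=\id+O(\lambda)$ of differential operators with
$N_\kappa(f\starB g)=N_\kappa f\star_0^BN_\kappa g$. It satisfies
$N_\kappa u=u$ and $N_\kappa J(X)=J(X)-\im\kappa\lambda\,\dv X$.
\end{enumerate}
The coefficients of $\starB$ and $N_\kappa$ preserve polynomials. Put
$\hat X=N_\kappa^{-1}J(X)$. Since
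$\op(\mathcal A^{-1}J(X))=-\im\lambda X+a(X)$, the product $\star=\starB$
satisfies $u\star v=uv$ and
\begin{equation}\label{Relations}
 u\star\hat X=\widehat{uX},\qquad
 \hat X\star u=\widehat{uX}-\im\lambda\,Xu,\qquad
 [\hat X,\hat Y]_\star=-\im\lambda\big(\widehat{[X,Y]}+B(X,Y)\big).
\end{equation}

Next we recall the symbol calculus. Let $\sym^m$ and $\sym^m(E)$ be the scalar
and the $\End E$-valued H\"ormander symbols of order $m$, with estimates locally
uniform in $x$. Let $\Psi^m_\hbar(E)$ be the space of uniformly properly
supported families, $0<\hbar\le1$, of semiclassical pseudodifferential operators
of order $m$ \cite[Chap.~14]{Zwo}. Such a family is equicontinuous on
$\Ginf(E)$. We write $a_\hbar\sim\sum\lambda^ka_k$ if
$a_\hbar-\sum_{k<N}\hbar^ka_k=O(\hbar^N)$ for every $N$. The standard ordered
quantization is
\[
 \Op^E_\hbar(a)s\,(x)=\frac1{(2\pi\hbar)^n}\int_{T_x^*Q}\int_{T_xQ}
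 \eu^{-\frac\im\hbar\brac{p,v}}a(x,p)\,s^\chi(x,v)\,dv\,dp .
\]
Here $s^\chi(x,v)$ is the $\nabla^E$-parallel transport of $s(\exp_xv)$ to $x$,
multiplied by a cut-off equal to $1$ near $v=0$. The following statements are
standard consequences of stationary phase, and they hold uniformly on bounded
sets of symbols; see \cite{Wid,Pfl}, \cite[Sect.~10]{BNPW} and
\cite[Chaps.~9, 14]{Zwo}.
\begin{enumerate}[(S1)]
\item There is a bidifferential product $\star^E$ on
$\Ginf(\pi^*\End E)[[\lambda]]$ which preserves polynomials and satisfies
$\op^E(a\star^Eb)=\op^E(a)\op^E(b)$. For $a\in\sym^m(E)$ and
$b\in\sym^{m'}(E)$ one has
$\Op^E_\hbar(a)\Op^E_\hbar(b)\sim\Op^E_\hbar(a\star^Eb)$ in
$\Psi_\hbar^{m+m'}(E)$.
\item For every smooth section $s$ one has $\Op^E_\hbar(a)s\sim\op^E(a)s$ in
$\Ginf(E)$.
\item The integral operators $N_{\kappa,\hbar}:\sym^m\to\sym^m$ of
\cite[Prop.~11.1]{BNPW} fix the functions on $Q$ and satisfy
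$N_{\kappa,\hbar}a\sim N_\kappa a$ in $\sym^m$.
\end{enumerate}

\begin{definition}\label{RepDef}
Write $f\starB g=\sum\lambda^kC_k(f,g)$.
\begin{enumerate}[(i)]
\item A \emph{formal representation} on $E$ is a $\C[[\lambda]]$-linear
homomorphism $\varrho=\sum\lambda^k\varrho_k$ from
$(\Cinf(T^*Q)[[\lambda]],\starB)$ to $\Diff(E)[[\lambda]]$.
\item An \emph{operator representation} on $E$ assigns linearly to each symbol
$a\in\sym^m$, $m\in\R$, a family $\Op_\hbar(a)\in\Psi^m_\hbar(E)$, in such a way
that for $a\in\sym^m$, $b\in\sym^{m'}$ and all $N$
\[
 \Op_\hbar(a)\Op_\hbar(b)-\sum_{k<N}\hbar^k\Op_\hbar(C_k(a,b))
 \in\hbar^N\Psi_\hbar^{m+m'}(E).
\]
It \emph{induces} $\varrho$ if $\Op_\hbar(a)s\sim\varrho(a)s$ in $\Ginf(E)$ for
all $a$ and $s$.
\item A representation of either kind is of \emph{Schr\"odinger type} if every
$u\in\Cinf(Q)$ acts as multiplication by $u$.
\end{enumerate}
\end{definition}

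\begin{remark}\label{OrderRem}
In \cite{BNPW} the remainders in (ii) are measured by their order at fixed
$\hbar$. That is not suitable for a general series $B$. Indeed, $C_k(a,b)$
contains a multiple of $B_{k-1}(\partial_pa,\partial_pb)$, which has order
$m+m'-2$ for every $k$. We therefore measure remainders in powers of $\hbar$, and
we make no claim about the other reading.
\end{remark}

\section{Formal representations and formal connections}
\label{FormalSec}

In this section we describe all formal representations of Schr\"odinger type.
First we note that the defining condition is only needed in the classical limit.

\begin{lemma}\label{NormalLem}
If a formal representation satisfies $\varrho_0(u)=u$ for all $u\in\Cinf(Q)$,
then it is conjugate to one of Schr\"odinger type by an element of
$\id+\lambda\Diff(E)[[\lambda]]$.
\end{lemma}
\begin{proof}
Suppose $\varrho(u)=u+\lambda^k\delta(u)+O(\lambda^{k+1})$ with $k\ge1$. Then
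$\delta(uv)=u\delta(v)+\delta(u)v$. Hence $\delta$ is local and
$[\delta(u),v]=[\delta(v),u]$. In a chart the total symbols of the operators
$\delta(x^j)$ therefore form a closed polynomial one-form in the fibre
variables. So $\delta(x^j)=[D,x^j]$ for some differential operator $D$. The
derivation $\delta'=\delta-[D,\cdot\,]$ kills the coordinates, and
$[\delta'(u),x^j]=[\delta'(x^j),u]=0$. Thus $\delta'$ is a matrix of vector
fields, and it vanishes. A partition of unity gives $\delta=[D,\cdot\,]$
globally. Now $\eu^{-\lambda^kD}\varrho(u)\eu^{\lambda^kD}=u+O(\lambda^{k+1})$,
and we iterate.
\end{proof}

We call a formal connection \emph{hyperbolic} if for each $x$ the endomorphisms
$A_0(v)$, $v\in T_xQ$, commute and have real eigenvalues. We call it
\emph{admissible} if in addition its curvature is $\frac\im\lambda B\cdot\id$.

\begin{lemma}\label{ConnLem}
Let $\varrho$ be of Schr\"odinger type. Then
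$\nabla_X=\frac\im\lambda\varrho(\hat X)$ is an admissible formal connection, and
it determines $\varrho$.
\end{lemma}
\begin{proof}
By (P3) we may take $\kappa=0$. The first two relations in \eqref{Relations} show
that $\nabla$ is a formal connection, and the third gives its curvature. The
coefficient of $\lambda^{-2}$ in the curvature is $-A_0\wedge A_0$, so the
$A_0(v)$ commute. For real $X$ and $c\notin\R$ the function $J(X)-c$ is
invertible. Hence so is $\varrho_0(J(X)-c)=A_0(X)-c$, and the eigenvalues of
$A_0(X)$ are real.

Let $\varrho'$ have the same connection. Each homogeneous polynomial of positive
degree is a finite sum of products $J(X_1)\cdots J(X_l)$. Such a product differs
from the corresponding star product by an element of $\lambda\Pol[[\lambda]]$.
Induction on the power of $\lambda$ gives $\varrho=\varrho'$ on
$\Pol[[\lambda]]$.

Now suppose that $\varrho(f)-\varrho'(f)=\lambda^k\delta(f)+O(\lambda^{k+1})$ for
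all $f\in\Cinf(T^*Q)$ and some $k\ge0$. Then $\delta$ vanishes on $\Pol$, and
\[
 \delta(gf)=\varrho_0(g)\delta(f)=\delta(f)\varrho_0(g),\qquad g\in\Pol .
\]
Taking $g\in\Cinf(Q)$ shows that $\delta(f)$ is a section of $\End E$. Fix
$x\in Q$ and real vector fields $X_1,\dots,X_n$ which form a basis at $x$. Let
$q_j$ be the characteristic polynomial of $A_0(X_j)(x)$. Its roots are real, so
repeated use of Hadamard's lemma gives a finite decomposition
\[
 f=g+\sum_jq_j(J(X_j))\,f_j+\sum_lu_l\,h_l .
\]
Here $g\in\Pol$, the $f_j$ and $h_l$ are smooth, and the $u_l\in\Cinf(Q)$ vanish
at $x$. The Cayley--Hamilton theorem yields $\delta(f)(x)=0$. Hence
$\varrho=\varrho'$.
\end{proof}

Conversely, let $\nabla$ be hyperbolic. For $w\in T_xQ$ put
\[
 \alpha(t)=\sum_{l\ge0}\frac{(\lambda t)^l}{l!}
 \big((\nabla^E)^lA\big)_x(w,\dots,w)
 =A_0(w)+\sum_{k\ge1}\lambda^k\alpha_k(t).
\]
Each $\alpha_k$ is polynomial in $t$ and $w$. Solve $U'=\im\,U\alpha$, $U(0)=\id$
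order by order in $\lambda$, and define
\[
 \tau(x,w)=U(1)=\sum_{k\ge0}\lambda^k\tau_k(x,w).
\]
Then $\tau_0=\eu^{\im A_0(w)}$, $\tau(x,0)=\id$ and $U(t)=\tau(x,tw)$. For a
scalar form $A=a$ we recover $\tau^a$ of (P2).

\begin{lemma}\label{TauLem}
\begin{enumerate}[(i)]
\item As formal power series in $w$ and $\lambda$ one has
$T^\nabla s=\tau\cdot T^Es$.
\item Each $\tau_k$ is entire in $w$. For every compact subset of a chart there
is $R>0$ such that
\begin{equation}\label{PW}
 \|\partial_x^\beta\tau_k(x,w)\|\le C(1+|w|)^M\eu^{R|{\rm Im}\,w|},
 \qquad w\in\C^n,
\end{equation}
where $C$ and $M$ depend on $k$ and $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The tensor $(\nabla^ls)_x(w,\dots,w)$ is the $l$-th covariant derivative of
$s$ along the geodesic $\exp_x(tw)$ at $t=0$. Use a $\nabla^E$-parallel frame,
expand in $t$, and replace $t$ by $\lambda t$. Then $s$ becomes
$\tilde s(t)=T^Es(x,tw)$, and $\lambda\nabla/dt$ becomes $\partial_t+\im\alpha$.
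Since $\partial_t\circ U=U\circ(\partial_t+\im\alpha)$, we get
$\lambda^l(\nabla^ls)_x(w,\dots,w)=\partial_t^l(U\tilde s)(0)$. This is (i).

(ii) At a given point triangularize the commuting family $A_0(v)$ in a unitary
basis. The diagonal entries are real covectors of norm at most $\|A_0\|$. The
Duhamel expansion of $\eu^{\im tA_0(w)}$ in the strictly triangular part stops
after $r-1$ steps. Hence, locally uniformly in $x$,
\[
 \|\eu^{\im tA_0(w)}\|\le C(1+|w|)^{r-1}\eu^{tR|{\rm Im}\,w|},
 \qquad 0\le t\le1 .
\]
Again by Duhamel's formula, $\partial_x^\beta\tau_k$ is a finite sum of integrals
over simplices. Each integrand is a product of polynomials in $w$ and of factors
$\eu^{\im t_jA_0(w)}$ with $t_j\ge0$ and $\sum t_j=1$. This proves \eqref{PW}.
\end{proof}

By the Paley--Wiener--Schwartz theorem,
$\tau_k(x,w)=\brac{\nu_k(x),\eu^{\im\brac{\cdot,w}}}$ for a compactly supported
$\End E_x$-valued distribution $\nu_k(x)$ on $T_x^*Q$. As in the Weyl functional
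calculus \cite{And}, we may therefore define $\sigma=\sum\lambda^k\sigma_k$ by
\begin{equation}\label{sigmaDef}
 \sigma_kf\,(x,p)=\tau_k(x,-\im\partial_p)f\,(x,p)
 =\brac{\nu_k(x),f(x,p+\cdot\,)} .
\end{equation}
By \eqref{PW} each $\sigma_k:\Cinf(T^*Q)\to\Ginf(\pi^*\End E)$ is continuous. It
maps $\Pol$ to $\Pol(E)$, and it maps $\sym^m$ continuously to $\sym^m(E)$.
For a polynomial $f$ we have
$f(-\im\partial_w)\circ\eu^{\im\brac{\xi,w}}
=\eu^{\im\brac{\xi,w}}f(\xi-\im\partial_w)$. So Lemma~\ref{TauLem}\,(i) gives
\begin{equation}\label{opsigma}
 \op^\nabla(f)=\op^E(\sigma f),\qquad f\in\Pol[[\lambda]].
\end{equation}

\begin{proposition}\label{HomProp}
If $\nabla$ is admissible, then
$\sigma(f\star_0^Bg)=\sigma f\star^E\sigma g$ for all
$f,g\in\Cinf(T^*Q)[[\lambda]]$.
\end{proposition}
\begin{proof}
The statement is local on $Q$. Assume first that $B=0$. Then $\nabla$ is flat, so
$X\mapsto\nabla_X$ extends to an action of the algebra of scalar differential
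operators on $\Ginf(E)((\lambda))$. The iterated covariant derivatives of
functions and of sections obey the same recursion. Hence $\op^\nabla(f)$ is the
action of $\op(f)$ for $f\in\Pol$, and $\op^\nabla$ is multiplicative by (P1).
By \eqref{opsigma}, (S1) and the injectivity of $\op^E$ on
$\Pol(E)[[\lambda]]$, the claim holds for $f,g\in\Pol$. In each order of
$\lambda$ both sides are continuous in $f$ and $g$. Since $\Pol$ is dense in
$\Cinf(T^*Q)$, the claim follows for $B=0$.

In general write $B=da$ locally, with $a_0$ real. The connection
$\nabla'=\nabla-\frac\im\lambda a$ is flat and hyperbolic. As $a$ is scalar, we
have $\tau=\tau'\tau^a$, and so $\sigma=\sigma'\circ\mathcal A^{-1}$. Now apply
(P2) and the first case.
\end{proof}

\begin{theorem}\label{ClassThm}
The formula $\varrho(\hat X)=-\im\lambda\nabla_X$ defines a bijection between the
formal representations of $\starB$ of Schr\"odinger type on $E$ and the
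admissible formal connections on $E$. The representation belonging to $\nabla$
is
\begin{equation}\label{rhoFormula}
 \varrho=\op^E\circ\sigma\circ N_\kappa .
\end{equation}
Two such representations are equivalent if and only if their connections are
conjugate under an invertible element of $\Ginf(\End E)[[\lambda]]$.
\end{theorem}
\begin{proof}
By Proposition~\ref{HomProp}, (P3) and (S1), formula \eqref{rhoFormula} defines a
representation. By \eqref{opsigma} it satisfies $\varrho(u)=u$ and
$\varrho(\hat X)=-\im\lambda\nabla_X$. Together with Lemma~\ref{ConnLem} this
gives the bijection. A $\C[[\lambda]]$-linear intertwiner commutes with all
$u\in\Cinf(Q)$. So it lies in $\Ginf(\End E)[[\lambda]]$, and it intertwines the
connections. The converse follows from the uniqueness in Lemma~\ref{ConnLem}.
\end{proof}

For $r=1$ and $A_0=0$ these are the representations of
\cite[Thms.~7.3, 8.2]{BNPW}.

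\section{Symbol calculus and operator representations}
\label{SymbSec}

To pass from \eqref{rhoFormula} to operators we have to sum the series $\sigma$
in a way that is linear in the symbol.

\begin{lemma}\label{BorelLem}
There are linear maps $\sigma_\hbar:\sym^m\to\sym^m(E)$, compatible for different
$m$, which fix the functions on $Q$ and satisfy $\sigma_\hbar a\sim\sigma a$ in
$\sym^m(E)$, uniformly on bounded sets.
\end{lemma}
\begin{proof}
Choose a Riemannian metric, an exhaustion of $Q$ by compact sets $K_k$, and
$\psi\in\Cinf_{\rm cpt}((-1,1))$ equal to $1$ near $0$. By \eqref{PW} and
Cauchy's estimates, all derivatives of $\tau_k$ grow polynomially for real $w$.
So there are $\delta_k,c_k>0$ such that the derivatives of order at most $k$ of
$\psi(\hbar^{\delta_k}|w|^2)\tau_k$ are bounded over $K_k$ by
$c_k\hbar^{-1/2}$. Choose $\epsilon_k\to0$ with
$c_k\epsilon_k^{1/2}\le2^{-k}$ and put
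\[
 \tau_\hbar=\tau_0+\sum_{k\ge1}\hbar^k\,\psi(\hbar/\epsilon_k)\,
 \psi(\hbar^{\delta_k}|w|^2)\,\tau_k,\qquad
 \sigma_\hbar=\tau_\hbar(x,-\im\partial_p).
\]
The sum is finite for each $\hbar$, and $\tau_\hbar(x,0)=\id$. The $k$-th term is
at most $2^{-k}\hbar^{k-1}$ in $\mathcal C^k$ over $K_k$. For fixed $k$, removing
the two cut-offs changes this term and its derivatives by
$O(\hbar^N\brac{w}^M)$, where $N$ is arbitrary, $M$ is suitable and
$\brac{w}^2=1+|w|^2$.

Hence $b=\hbar^{-N}(\tau_\hbar-\sum_{k<N}\hbar^k\tau_k)$ has the following
property. For each $j$ and each compact subset of a chart there is $M$ such that
all derivatives of $b$ of order at most $j$ are $O(\brac{w}^M)$, uniformly in
$\hbar$. Take $2L>M+n$ and write
\[
 b(x,-\im\partial_p)=\tilde b(x,-\im\partial_p)(1-\Delta_p)^L,
 \qquad\tilde b=\brac{w}^{-2L}b .
\]
For $|\beta|\le j$ the operator $(\partial_x^\beta\tilde b)(x,-\im\partial_p)$ is
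convolution in $p$ with a function that is $O(\brac{p}^{|\beta|-j})$. Taking $j$
large and using Peetre's inequality, we bound any given $\sym^m$-seminorm of
$b(x,-\im\partial_p)a$ by a seminorm of $a$, uniformly in $\hbar$.
\end{proof}

\begin{theorem}\label{OpThm}
Every formal representation $\varrho$ of $\starB$ of Schr\"odinger type is
induced by an operator representation of Schr\"odinger type, namely by
\[
 \Op_\hbar=\Op^E_\hbar\circ\sigma_\hbar\circ N_{\kappa,\hbar}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{BorelLem} and (S3) we have
$\sigma_\hbar N_{\kappa,\hbar}a\sim\sigma N_\kappa a$ in $\sym^m(E)$, and
$\Op_\hbar(u)=u$. By (S1), Proposition~\ref{HomProp} and (P3),
\[
 \Op_\hbar(a)\Op_\hbar(b)\sim
 \Op^E_\hbar\big(\sigma N_\kappa a\star^E\sigma N_\kappa b\big)
 =\Op^E_\hbar\big(\sigma N_\kappa(a\starB b)\big).
\]
The series $\sum\hbar^k\Op_\hbar(C_k(a,b))$ has the same expansion. Finally,
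(S2) and \eqref{rhoFormula} give $\Op_\hbar(a)s\sim\varrho(a)s$.
\end{proof}

The next result does not assume that the operator representation induces a
formal one.

\begin{proposition}\label{NecProp}
If $\starB$ has an operator representation of Schr\"odinger type on $E$, then
\eqref{CC} holds.
\end{proposition}
\begin{proof}
Put $P_X=\Op_\hbar(\hat X|_{\lambda=\hbar})$. These operators satisfy the
relations \eqref{Relations} asymptotically. Choose finitely many sections $e_c$,
$e^c$ of $E$, $E^*$ with $\sum e_c\otimes e^c=\id$. Likewise choose $X_j$,
$\theta^j$ for $TQ$. Then
\[
 \nabla^\hbar_Xs=\sum_cX(e^c(s))\,e_c
 +\frac\im\hbar\sum_{c,j}e^c(s)\,\theta^j(X)\,P_{X_j}e_c
\]
is an ordinary connection on $E$. The first two relations show that
$(P_X+\im\hbar\nabla_X^\hbar)s=O(\hbar^\infty)$ for each $s$. By the
Banach--Steinhaus theorem this holds uniformly on bounded sets of sections. The
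third relation now shows that the curvature of $\nabla^\hbar$ has the expansion
$R^\hbar\sim\frac\im\lambda B\cdot\id$. For every smooth cycle $\gamma$ the
constant
\[
 \brac{\ch(E),\gamma}=\int_\gamma\tr\exp(R^\hbar/2\pi\im)
\]
therefore has the asymptotic expansion $r\int_\gamma\exp(B/2\pi\lambda)$.
Comparing coefficients gives \eqref{CC}.
\end{proof}

\section{A flat formal connection with a turning point}
\label{AirySec}

An ordinary flat connection on a disc has trivial holonomy along the boundary.
We now show that this fails for formal connections. Let $H=\diag(1,-1)$, and let
\[
 \nabla^\infty=d+\frac14H\,\frac{dz}z
\]
be the flat connection on the trivial bundle of rank two over
$\C^*=\C\setminus\{0\}$. On a circle around the origin it is a unitary connection
with holonomy $\diag(-\im,\im)$.

\begin{proposition}\label{AiryProp}
The trivial bundle of rank two over $\C$ has a flat, trace-free formal connection
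which equals $\nabla^\infty$ for $|z|>2$ and whose Higgs field is strictly upper
triangular.
\end{proposition}
\begin{proof}
Consider
\[
 \Pi=\begin{pmatrix}0&\lambda^{-1}\\z&0\end{pmatrix},\qquad
 \nabla^{\rm Ai}=d-\Pi\,dz .
\]
This formal connection is defined on all of $\C$. It is flat because its
connection form is holomorphic. One computes
$d\Pi+\frac14[H,\Pi]\frac{dz}z=\frac12\Pi\frac{dz}z$. For any \emph{smooth}
$F\in\Cinf(\C^*)[[\lambda]]$ put
\[
 \nabla^F=\nabla^\infty-\nabla^\infty(F\Pi)
 =\nabla^\infty-\Big(dF+\frac F2\frac{dz}z\Big)\Pi .
\]
The added form is $\nabla^\infty$-closed and has wedge square zero. So
$\nabla^F$ is flat, and its Higgs field is strictly upper triangular.

We claim that on $\C^*$ the connection $\nabla^{\rm Ai}$ is gauge equivalent to
some $\nabla^F$. Put $t=\lambda z^{-3}$ and $D=\partial_z-\frac1{4z}$. Then
$\frac\lambda zD^2t^k=(3k+\frac14)(3k+\frac54)\,t^{k+1}$. Moreover,
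$y-y^{-3}=4(y-1)+O((y-1)^2)$. Hence the equation
\begin{equation}\label{Riccati}
 y-y^{-3}=\frac\lambda z\,D^2y
\end{equation}
can be solved recursively by a series $y=1+\frac5{64}t+\cdots\in\C[[t]]$. Write
$h=y^{-2}=\sum h_kt^k$ and set
\[
 F=z\sum_{k\ge0}\frac{h_k}{\frac32-3k}\,t^k,\qquad
 g=\begin{pmatrix}y&0\\\lambda\,Dy&y^{-1}\end{pmatrix},\qquad
 M=\begin{pmatrix}-\frac1{4z}&\lambda^{-1}h\\zh&\frac1{4z}\end{pmatrix}.
\]
Then $F'+F/2z=h$, so that $\nabla^F=d-M\,dz$. By \eqref{Riccati},
\[
 g'+gM=\begin{pmatrix}Dy&\lambda^{-1}y^{-1}\\\lambda D^2y+zy^{-3}&0\end{pmatrix}
 =\Pi g .
\]
This says that $\nabla^{\rm Ai}=g\circ\nabla^F\circ g^{-1}$, as claimed.

Since $g=\id+O(\lambda)$ and $\det g=1$, we have $g=\eu^\Xi$ with $\Xi$
trace-free and divisible by $\lambda$. Choose a smooth function $\chi$ equal to
$1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. On $\C^*$ define
\[
 \nabla=\eu^{\chi\Xi}\circ\nabla^{\chi F}\circ\eu^{-\chi\Xi}.
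\]
This connection is flat and trace-free, and it has the same Higgs field as
$\nabla^{\chi F}$. It equals $\nabla^\infty$ for $|z|>2$. It equals
$\nabla^{\rm Ai}$ for $0<|z|<1$, so it extends over the origin.
\end{proof}

\begin{example}\label{HalfEx}
Cover $S^2$ by two discs with coordinates $z$ and $9/z$, overlapping near
$|z|=3$, and put the connection of Proposition~\ref{AiryProp} on each. On the
overlap the two connections are $d\pm\frac14H\frac{dz}z$. Under the transition
function $\diag(z,1)$ they differ by the scalar form $\frac12\frac{dz}z$. After
adding suitable scalar one-forms on the discs, they glue to a formal connection
with scalar curvature on a bundle of rank two and degree $\pm1$. By
Theorem~\ref{ClassThm} this is a representation for a monopole of charge
$\pm\frac12$.
\end{example}

\section{Existence of projectively flat formal connections}
\label{ExistSec}

We say that a Higgs field has \emph{square zero} if $A_0(v)A_0(v')=0$ for all
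tangent vectors $v,v'$ at the same point. Such a Higgs field is hyperbolic.

Our proof uses the representability theorem of {\sc Berwick-Evans, Boavida de
Brito} and {\sc Pavlov} \cite[Thm.~1.1]{BBP}, which extends a theorem of
{\sc Madsen} and {\sc Weiss} \cite{MW}. Let $\mathcal F$ be a stack of groupoids
on the category of smooth manifolds. Let $\cl\mathcal F$ be the realization of
the simplicial space $[k]\mapsto\mathcal F(\mathbb A^k)$, where
$\mathbb A^k=\{t\in\R^{k+1}\mid\sum t_j=1\}$. Two objects over a manifold $N$ are
\emph{concordant} if they are the restrictions to $N\times\{0\}$ and
$N\times\{1\}$ of an object over $N\times\R$. The theorem gives a bijection,
natural in $N$ and $\mathcal F$, between the concordance classes in
$\mathcal F(N)$ and the homotopy classes of maps $N\to\cl\mathcal F$.

\begin{theorem}\label{FlatThm}
Suppose that $\ch(E)=r\exp(c_1(E)/r)$, and let $\nabla^E$ be a unitary connection
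on $E$. Then there is a trace-free $A\in\Omega^1(Q,\End E)[[\lambda]]$, with
$A_0$ of square zero, such that $\nabla^E+\frac\im\lambda A$ has curvature
$\frac1r\tr R^E\cdot\id$.
\end{theorem}
\begin{proof}
For $r=1$ take $A=0$. Let $r\ge2$ and $G=PU(r)$, and let $G^\delta$ be $G$ with
the discrete topology. We consider three stacks,
\[
 \mathcal F_{\rm flat}\longrightarrow\mathcal F\longrightarrow
 \mathcal F_{\rm bun}.
\]
The objects of $\mathcal F_{\rm bun}(N)$ are the principal $G$-bundles over $N$.
Those of $\mathcal F_{\rm flat}(N)$ are the bundles with an ordinary flat
connection. Those of $\mathcal F(N)$ are the bundles with a connection whose
local forms
\[
 \theta\in\lambda^{-1}\Omega^1(\,\cdot\,,\mathfrak{sl}_r(\C))[[\lambda]]
\]
satisfy $d\theta+\theta\wedge\theta=0$ and have a $\lambda^{-1}$-coefficient of
square zero. Morphisms are the isomorphisms of $G$-bundles that preserve the
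connection. All conditions are local and stable under smooth pull-back, so these
are indeed stacks.

Over $\mathbb A^k$ the groupoids $\mathcal F_{\rm flat}$ and
$\mathcal F_{\rm bun}$ are equivalent to the groups $G^\delta$ and
$\Cinf(\mathbb A^k,G)$. We thus obtain a factorization
\[
 \cl G^\delta\longrightarrow\cl\mathcal F\longrightarrow\cl G
\]
of the canonical map of classifying spaces. The space $\cl\mathcal F$ is
connected, since all objects over a point are isomorphic.

Embed the connection of Proposition~\ref{AiryProp} as the upper left block in
$\mathfrak{sl}_r(\C)$. This is an object of $\mathcal F(\C)$. Its restriction to
the circle $|z|=3$ is the ordinary flat $G$-bundle whose holonomy is the class
$g_0$ of $\diag(-\im,\im,1,\dots,1)$. As $\C$ is contractible, $g_0$ lies in the
kernel of
\[
 G=\pi_1(\cl G^\delta)\longrightarrow\pi_1(\cl\mathcal F).
\]
Now $g_0\ne1$, and $PU(r)$ is simple as an abstract group. So this homomorphism
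is trivial, and $\cl G^\delta\to\cl\mathcal F$ lifts to the universal cover $Z$
of $\cl\mathcal F$. We have factored $\cl G^\delta\to\cl G$ through a simply
connected space.

Let $\phi:Q\to\cl G$ classify the projectivized unitary frame bundle $P$ of $E$.
The ring $H^*(\cl G;\Q)$ is polynomial on the classes given by the invariant
polynomials $\tr\,\xi^k$, $2\le k\le r$, on $\mathfrak{su}(r)$. Hence the
rationalization of $\cl G$ is $\prod_{k=2}^rK(\Q,2k)$. Up to non-zero factors,
$\phi$ pulls the generators back to components of positive degree of
$\ch(E)\exp(-c_1(E)/r)$. These vanish by assumption, and $H^*(Q;\Q)$ injects into
de Rham cohomology. So $Q\to(\cl G)_\Q$ is null-homotopic.

By Proposition~\ref{LiftProp}, $\phi$ lifts up to homotopy to $Z$, and hence to
$\cl\mathcal F$. The representability theorem yields an object of
$\mathcal F(Q)$ whose bundle is concordant, and so isomorphic, to $P$. Its
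connection differs from the one induced by $\nabla^E$ by $\frac\im\lambda A$,
where $A$ takes values in the trace-free endomorphisms of $E$ and $A_0$ has
square zero. Flatness on $P$ means that the curvature of
$\nabla^E+\frac\im\lambda A$ is scalar. Its trace is $\tr R^E$.
\end{proof}

\section{Magnetic monopoles with fractional charge}
\label{MonoSec}

We can now prove the main result.

\begin{theorem}\label{MainThm}
Let $Q$ be a connected manifold, $B$ a formal series of closed two-forms with
$B_0$ real, $\kappa\in[0,1]$, and $E\to Q$ a complex vector bundle of rank
$r\ge1$. The following are equivalent.
\begin{enumerate}[(i)]
\item The product $\starB$ has a formal representation on $E$ with
$\varrho_0(u)=u$ for all $u\in\Cinf(Q)$.
\item It has a formal representation of Schr\"odinger type on $E$.
\item It has an operator representation of Schr\"odinger type on $E$.
\item $\ch(E)=r\exp([B]/2\pi\lambda)$.
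\end{enumerate}
The representations in (ii) are classified by Theorem~\ref{ClassThm}, and each of
them is induced by one as in (iii). If the conditions hold and $a_0$ is a real
primitive of $B_0$, then $\varrho$ can be chosen with classical limit
\begin{equation}\label{ClassLimit}
 \varrho_0(f)(x)=\big(f+A_0(\partial_p)f\big)(x,a_0(x)),
\end{equation}
where $A_0\in\Omega^1(Q,\End E)$ has square zero.
\end{theorem}
\begin{proof}
Lemma~\ref{NormalLem}, Theorem~\ref{OpThm} and Proposition~\ref{NecProp} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Assume (iv). Then
$[B]/2\pi\lambda=c_1(E)/r$, so Theorem~\ref{FlatThm} applies. Moreover,
\[
 \frac\im\lambda B-\frac1r\tr R^E=\frac\im\lambda\,da
\]
for some $a\in\Omega^1(Q)[[\lambda]]$ with the prescribed $a_0$. With $A$ from
Theorem~\ref{FlatThm}, the connection $\nabla^E+\frac\im\lambda(A+a)$ has
curvature $\frac\im\lambda B\cdot\id$. Its Higgs field has the single real
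eigenvalue $a_0$. So it is admissible, and Theorem~\ref{ClassThm} gives (ii) and
hence (i). Since $\tau_0=\eu^{\im a_0(w)}(\id+\im A_0(w))$, we get
\eqref{ClassLimit}.
\end{proof}

\begin{corollary}\label{RatCor}
The product $\starB$ has a representation of Schr\"odinger type on some non-zero
vector bundle if and only if $[B]=2\pi\lambda b$, where $mb$ is an integral class
for some integer $m\ge1$.
\end{corollary}
\begin{proof}
For necessity take $m=r$. Conversely, $mb$ is the pull-back of the generator $h$
under a map $Q\to\C P^n$. The Chern character is a rational isomorphism on
$\C P^n$. So for a suitable $r\ge n$ the class $r\,\eu^{h/m}$ is the Chern
character of a virtual bundle of rank $r$. In this range a virtual bundle is
represented by a bundle, and its pull-back satisfies \eqref{CC}.
\end{proof}

\begin{example}
If $\dim Q\le3$, then \eqref{CC} reduces to $c_1(E)=r[B]/2\pi\lambda$. Let $Q$ be
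$S^2$ or $\R^3\setminus\{0\}$, and let $B=\lambda B_1$ have charge
$e=\frac1{2\pi}\int_{S^2}B_1$. Then a representation of Schr\"odinger type of
rank $r$ exists exactly when $re\in\Z$.

In higher dimensions the other components of \eqref{CC} matter. On $\C P^2$ with
$[B]=2\pi\lambda eh$ they read $c_1=re\,h$ and $c_2=\binom r2e^2h^2$. In each rank
$r\ge2$ all pairs of integral Chern classes occur. For $e=\frac12$ the possible
ranks are therefore exactly the multiples of $8$.
\end{example}

The existence statement carries over to any symplectic manifold $M$. We normalize
Deligne's class as in \cite[Thm.~4.6]{BNPW}, so that
$c(\starB)=[\pi^*B]/\im\lambda$.

\begin{corollary}\label{LagCor}
Let $\star$ be a star product on $M$ and $j:Q\to M$ a Lagrangian immersion. If
$\ch(E)=r\exp\big(\frac\im{2\pi}j^*c(\star)\big)$, then $\star$ has a formal
representation on $E$ in which $\varrho_0(f)-j^*f$ is an endomorphism of square
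zero, depending only on $df$ along $j$.
\end{corollary}
\begin{proof}
By Weinstein's theorem \cite{Wei}, $j$ extends to a local symplectomorphism from
a tubular neighbourhood $U$ of the zero section of $T^*Q$ to $M$. Take
$B=\lambda B_1$ with $[B_1]=2\pi c_1(E)/r$. The pull-back of $\star$ to $U$ has
the same class as $\star_0^B|_U$, so the two are equivalent \cite{GR}. Apply
Theorem~\ref{MainThm} with $a_0=0$. Then $A_0$ has square zero, so every $\tau_k$
is polynomial in $w$. Thus $\varrho(f)$ depends only on the Taylor series of $f$
along the zero section, and $\varrho$ is defined on $\Cinf(U)[[\lambda]]$.
\end{proof}

We finish by showing that Theorem~\ref{MainThm} is sharp in the three respects
named in the introduction.

\begin{remark}
The nilpotent term in \eqref{ClassLimit} cannot be omitted. If the Higgs field of
an admissible connection \eqref{FormalConn} is scalar, then $\nabla^E+\im A_1$ is
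an ordinary connection with curvature $\im B_1\cdot\id$. On $S^2$ this forces the
charge to be an integer. So modules on the Lagrangian itself need projective
flatness, while modules on its first infinitesimal neighbourhood need only
\eqref{CC}.
\end{remark}

\begin{remark}
Some condition on the position observables is needed for \eqref{CC} to be
necessary. Let $Q=S^2$, and let $j$ be Whitney's Lagrangian immersion of $S^2$
into a small Darboux ball of $(T^*S^2,\omega+\pi^*B_0)$. Then $j^*c(\starB)=0$.
By Corollary~\ref{LagCor}, \emph{every} $\starB$ has a formal representation on
the trivial line bundle over $S^2$.
\end{remark}

For $^*$-representations Dirac's condition returns. This is in line with the
obstruction of {\sc Hawkins} \cite{Haw} to $C^*$-algebraic quantization of the
sphere.

\begin{proposition}\label{StarProp}
Let $Q$ be compact, $B$ real and $E$ Hermitian. Then $\star^B_{1/2}$ has a formal
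$^*$-representation of Schr\"odinger type on $E$ if and only if
$c_1(E)=r[B]/2\pi\lambda$ and $E$ has an ordinary unitary connection with scalar
curvature.
\end{proposition}
\begin{proof}
Let $\varrho$ be such a representation. The condition on $c_1(E)$ is part of
\eqref{CC}. Take $\nabla^E$ unitary. For real $X$ we have
\[
 \varrho(J(X))=-\im\lambda\big(\nabla^E_X+\tfrac12\dv X\big)+A(X),
\]
and the first summand is symmetric. So all $A_k(X)$ are Hermitian. The unitary
connections $\nabla^E+\frac\im\hbar(A_0+\hbar A_1+\hbar^2A_2)$ have scalar
curvature up to $O(\hbar)$. The induced $PU(r)$-connections thus have curvature
$O(\hbar)$. Use radial gauges on a finite cover by geodesically convex balls.
Then the connection forms are $O(\hbar)$, and so are the differentials of the
transition functions. Along a sequence $\hbar\to0$ the transition functions
converge uniformly to a constant cocycle. Uniformly close cocycles define
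isomorphic bundles. Hence the $PU(r)$-bundle of $E$ is flat, which means that $E$
has a unitary connection with scalar curvature.

Conversely, let $\nabla^E$ be such a connection. Then
$\nabla=\nabla^E+\frac\im\lambda a$ is admissible for a suitable real scalar
form $a$. In suitable local unitary frames its connection form is scalar. So the
representation is locally a sum of $r$ copies of the $^*$-representation of
\cite[Prop.~5.3]{BNPW}.
\end{proof}

\appendix
\section{A lifting property of classifying spaces}
\label{LiftApp}

For a compact Lie group $G$, Milnor's isomorphism conjecture \cite{Mil} predicts
that $\cl G^\delta\to\cl G$ is an $\mathbb F_p$-homology equivalence for every
prime $p$. We do not assume it. We need only a section after $p$-completion, and
this follows from the first two of the following known results.
\begin{enumerate}[(H1)]
\item \cite[Lem.~3]{Mil} If the identity component of a Lie group $P$ is
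solvable, then $\cl P^\delta\to\cl P$ is an $\mathbb F_p$-homology equivalence.
\item \cite[Thm.~1.4, Prop.~1.6]{JMO} Let $\mathcal R_p(G)$ be the category of
orbits $G/P$ with $P$ a $p$-stubborn subgroup. Such a $P$ is an extension of a
finite $p$-group by a torus. The morphism sets of $\mathcal R_p(G)$ are finite,
and the map
\[
 \mathop{\rm hocolim}_{G/P\in\mathcal R_p(G)}\;
 \mathsf EG\times_GG/P\longrightarrow\cl G
\]
is an $\mathbb F_p$-homology equivalence.
\item \cite[I.5.5]{BK} An $\mathbb F_p$-homology equivalence induces a weak
equivalence of $p$-completions.
\item \cite{DDK} Let $W$ be simply connected, not necessarily of finite type, and
put $\widehat W=\prod_pW^\wedge_p$. Then $W$ is the homotopy pull-back of
$W_\Q\to(\widehat W)_\Q\leftarrow\widehat W$.
\end{enumerate}

\begin{proposition}\label{LiftProp}
Let $G$ be a compact connected Lie group. Suppose that the canonical map factors
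up to homotopy as $\cl G^\delta\to Z\stackrel q\to\cl G$, with $Z$ simply
connected. Let $\phi:K\to\cl G$ be a map from a CW complex whose composite with
$\cl G\to(\cl G)_\Q$ is null-homotopic. Then $\phi$ lifts up to homotopy to $Z$.
\end{proposition}
\begin{proof}
Since $\mathcal R_p(G)$ is a discrete category, we can form
\[
 Y_p=\mathop{\rm hocolim}_{G/P\in\mathcal R_p(G)}\;
 \mathsf EG^\delta\times_{G^\delta}(G/P)^\delta .
\]
It maps to the homotopy colimit in (H2), and on each object this map is
$\cl P^\delta\to\cl P$. By (H1) and (H2), the map $Y_p\to\cl G$ is an
$\mathbb F_p$-homology equivalence. It factors through $\cl G^\delta$, and hence
through $Z$. By (H3), $q^\wedge_p$ has a homotopy section. Taking the product
over all $p$, we get a homotopy section of
$\widehat q:\widehat Z\to\widehat{\cl G}$. All these spaces are simply connected,
so we may take maps and homotopies to be pointed.

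For a pointed simply connected space $W$ let $\mathsf tW$ be the homotopy fibre
of $W\to W_\Q$. This construction is functorial and respects pointed homotopies.
So $\mathsf t\widehat q$ has a homotopy section. By (H4) the natural map
$\mathsf tW\to\mathsf t\widehat W$ is a weak equivalence. Hence
$\mathsf tq:\mathsf tZ\to\mathsf t\cl G$ has a homotopy section as well. By
assumption $\phi$ lifts to $\mathsf t\cl G$. It therefore lifts to $\mathsf tZ$,
and so to $Z$.
\end{proof}

\end{document}
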